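\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Ex}[Lem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\IP}{\mathbb P}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Modifications of curves with arbitrary singularities and compactified Jacobians}
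\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Esteves and Pacini compared torsion-free, rank-1 sheaves on families of nodal curves with invertible sheaves on their semistable modifications. We extend the comparison to all ranks and all Cohen--Macaulay curves. We characterize the vector bundles on a modification that push forward to a flat family of torsion-free sheaves of the same degree, and show that every such family arises in this way, locally on the base. For the positive bundles, which generalize those of Caporaso and Gieseker, pushforward is an isomorphism of moduli functors if and only if $r^2(e-1)\le 1$, where $r$ is the rank and $e$ is the largest multiplicity of a point. In rank 1 it is an open immersion if and only if the curves are Gorenstein.
\end{abstract}

\section{Introduction}

There are two ways of filling in the boundary of a compactified Jacobian. The first keeps the curve and lets invertible sheaves degenerate to torsion-free ones. It works for arbitrary singularities; see Altman and Kleiman \cite{AK}, Simpson \cite{Si}, Esteves \cite{Es}, and Fava, Pagani and Viviani \cite{FPV}. The second keeps the sheaves invertible and lets the curve acquire rational components. Caporaso \cite{Ca} used it over $\overline M_g$, and Pandharipande \cite{Pa} proved that the two give the same scheme there. The local dictionary at a node appears in the work of Jarvis \cite{Ja}.

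Esteves and Pacini \cite{EP} made the comparison functorial. Their main result, Thm.~3.1, concerns a map $\psi\colon Y\to X$ of families of nodal curves that contracts chains of rational curves to nodes, and an invertible sheaf $\L$ on $Y$. It says that $\psi_*\L$ is a flat family of torsion-free sheaves of the same degree, compatible with base change, exactly when $\L$ has degree $-1$, $0$ or $1$ on each contracted subchain. From it they derive, in Thms.~6.1 and 6.3, that $\psi_*$ identifies Caporaso's functor with Pandharipande's.

We know of extensions in two directions. Bini, Felici, Melo and Viviani \cite{BFMV} treat rank 1 on curves with nodes and ordinary cusps, replacing a cusp by a line tangent to its branch. In higher rank, on nodal curves, there are the degenerations of Gieseker \cite{Gi}, Nagaraj and Seshadri \cite{NS}, Schmitt \cite{Sc} and Kausz \cite{Ka}, which map to moduli of torsion-free sheaves.

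In this article we remove the hypotheses on both the singularities and the rank. Our curves need not be planar, Gorenstein or reduced. A modification is any map $\psi\colon Y\to X$ of families of curves such that, on each fiber, $\psi_*\O_Y=\O_X$ and the arithmetic genus is preserved. Theorem~\ref{adm} extends the criterion of Esteves and Pacini to vector bundles on all modifications. Theorem~\ref{exist} shows that every flat family of torsion-free sheaves is, locally on the base, the pushforward of a bundle that meets the criterion.

To hope for a one-to-one correspondence one must ask that the bundle be positive on the contracted components, as Caporaso and Gieseker do. Pushforward is then a map $\Phi_r\colon\P_r\to\J_r$ from positive bundles of rank $r$ on modifications to torsion-free sheaves. Our main result, Theorem~\ref{main}, says that $\Phi_r$ is an isomorphism if and only if
\[
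r^2(e-1)\le 1,
\]
where $e$ is the largest multiplicity of a point on a curve of the family. So the isomorphism of \cite{EP} holds for all curves with double points, including all singularities $A_n$ and all ribbons, and for no other singular curves. The theorem also says that $\Phi_1$ is an open immersion exactly for Gorenstein curves. For those, in every rank, $\Phi_r$ is surjective exactly when $e\le2$. Theorem~\ref{balanced} then describes compactified Jacobians of curves with double points by Caporaso's Basic Inequality. Nonreduced modifications are unavoidable here, already for the tacnode.

The inverse of $\Phi_1$ takes a sheaf $\I$ to $\IP(\I)$. That $\IP(\I)$ behaves well when $\I$ has two local generators is due to Esteves and Kleiman \cite{EK}. The new point is the converse: a modification of a Gorenstein curve that carries a positive bundle is itself Gorenstein, and in rank 1 it is such a $\IP(\I)$. For reduced curves, the failure when $r^2(e-1)>1$ cannot be repaired by changing the class of modifications. Indeed, Proposition~\ref{big} gives a family of sheaves that acquires a locally free quotient of rank $r$ only after pullback by maps with a fiber of dimension at least $r^2(e-1)$. We do not determine the image of $\Phi_r$ in general when $r\ge2$ or the curves are not Gorenstein.

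Section~\ref{s2} fixes the terminology and collects the cohomological lemmas. Section~\ref{s3} contains the criterion and the existence theorem, and Section~\ref{s4} compares stability on $Y$ and on $X$. Section~\ref{s5} studies positive bundles, and Section~\ref{s6} gives the two obstructions. In Section~\ref{s7} we put these results together.

\section{Curves and their modifications}\label{s2}

\subsection{Curves}

We work with locally Noetherian schemes, in any characteristic. A \emph{curve} is a projective scheme of pure dimension 1, without embedded points, over an algebraically closed field $K$. Its dualizing sheaf is denoted by $\omega_X$, and the multiplicity of a closed point $P$ by $e_P$. If $e_P\le2$, then $X$ is planar at $P$, hence Gorenstein there.

A \emph{family of curves} $X/S$ is a proper, flat map whose geometric fibers $X_s$ are curves. It is projective \'etale locally on $S$. Subscripts denote base change.

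\subsection{Sheaves}

All sheaves are coherent. A sheaf $\F$ on a curve $X$ is \emph{torsion-free} if it has no nonzero subsheaf of finite length. It has \emph{rank} $r$ if it is free of rank $r$ at each generic point, and then its \emph{degree} is $\chi(\F)-r\chi(\O_X)$. We always take $r\ge1$. A sheaf has one of these properties \emph{on $X/S$} if it is $S$-flat and its geometric fibers have it. Recall that a map to an $S$-flat sheaf which is injective on the fibers is injective, with $S$-flat cokernel.

Let $\mu_P(\F):=\dim\F|_P$ be the number of generators of $\F$ at $P$. Then
\begin{equation}\label{mult}
e_P=\max\{\mu_P(\I):\I\text{ torsion-free of rank }1\}.
\end{equation}
Indeed, for a general $x$ in the maximal ideal $\m_P$, each $\I_P/x\I_P$ has length $e_P$; and $\m_P^n$ needs $e_P$ generators for $n\gg0$.

If $\G$ is any sheaf on a curve and $\E$ is locally free of rank $r$, the Riemann--Roch Theorem reads
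\begin{equation}\label{RR}
\chi(\G\ox\E)=r\chi(\G)+\deg_\G\E,\qquad
\deg_\G\E:=\sum_Cm_C(\G)\deg(\E|_C).
\end{equation}
Here $C$ runs over the reduced irreducible components, and $m_C(\G)$ is the length of $\G$ at the generic point of $C$. For a closed subscheme $Z$ we write $\deg_Z$ for $\deg_{\O_Z}$.

\subsection{Modifications}

A \emph{modification} of a family of curves $X/S$ is an $S$-map $\psi\colon Y\to X$ from a family of curves such that
\[
\psi_{s*}\O_{Y_s}=\O_{X_s}\quad\text{and}\quad R^1\psi_{s*}\O_{Y_s}=0
\]
for each geometric point $s$. Between nodal curves these are the rational contractions of \cite{Za}. The first condition implies that $\psi_s$ is an isomorphism away from finitely many points of $X_s$. It also rules out isolated and embedded points, so in constructing a modification it is enough to check that $Y_s$ is projective of dimension at most 1. Given the first condition, the second says that $\chi(\O_{Y_s})=\chi(\O_{X_s})$.

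We call $\psi$ \emph{crepant} if each $X_s$ is Gorenstein and $\omega_{Y_s}\cong\psi_s^*\omega_{X_s}$. A sheaf on $Y_s$ is \emph{exceptional} if its support has finite image in $X_s$. A closed subscheme $Z$ of a fiber of $\psi_s$ is \emph{elementary} if $h^0(\O_Z)=1$. The semistable modifications of \cite{EP} are crepant, and their elementary subschemes are the points and the contracted subchains.

\begin{Lem}\label{bc}
Let $\psi\colon Y\to X$ be a modification of $X/S$.
\begin{enumerate}
\item The functor $R^1\psi_*$ is right exact and commutes with every base change $X'\to X$.
\item If $\G$ is $S$-flat and $R^1\psi_*\G=0$, then $\psi_*\G$ is $S$-flat and commutes with every base change $T\to S$.
\item $\psi_*\O_Y=\O_X$ and $R^1\psi_*\O_Y=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume $S$ and $X=\operatorname{Spec}A$ are affine. The fibers of $\psi$ have dimension at most 1, so $R^i\psi_*=0$ for $i\ge2$. Hence $R^1\psi_*$ is right exact, and $H^1(\G\ox_AM)=H^1(\G)\ox_AM$ for every $A$-module $M$. In Statement 2, a finite affine \v Cech complex of $\G$ is a bounded resolution of $H^0(\G)$ by $S$-flat modules. So $H^0(\G)$ is flat and the resolution stays exact after base change. Statement 3 follows from the first two, since it holds on the fibers.
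\end{proof}

For a sheaf $\G$ on $Y$, let $\G^+$ and $\G^-$ be the image and the cokernel of the evaluation map $\psi^*\psi_*\G\to\G$. We call $\G$ \emph{generated} if $\G^-=0$, that is, if locally over $X$ it is a quotient of a free sheaf. The next lemma is familiar from rational surface singularities and flops; compare \cite{Li}, \cite{Br} and \cite{VdB}.

\begin{Lem}\label{gen}
Let $\psi\colon Y\to X$ be a modification of $X/S$, and $\G$ and $\Hc$ sheaves on $Y$.
\begin{enumerate}
\item If $\G$ is generated, then $R^1\psi_*\G=0$.
\item $\psi_*\G^-=0$ and $R^1\psi_*\G^-=R^1\psi_*\G$. If $\psi_*\G$ is locally free, the kernel $\K$ of the evaluation map satisfies $\psi_*\K=R^1\psi_*\K=0$.
\item If $\G$ and $\Hc$ are generated, then $\psi_*\G\ox\psi_*\Hc\to\psi_*(\G\ox\Hc)$ is surjective.
\item Suppose $X$ is a curve, and let $Y_P$ be the fiber over a closed point $P$. Then $\chi(\O_{Y_P})=1$. If $\E$ is generated and locally free of rank $r$, then
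\[
(\psi_*\E)|_P=H^0(\E|_{Y_P})\quad\text{and}\quad\mu_P(\psi_*\E)=r+\deg_{Y_P}\E.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Statement 1 follows from Lemma~\ref{bc}. Thus $R^1\psi_*\G^+=0$. Also $\psi_*\G^+=\psi_*\G$. The long exact sequences and the projection formula now give Statement 2.

For Statement 3, let $X$ be affine. Generators of $H^0(\G)$ give a surjection $\O_Y^{\oplus n}\to\G$ whose kernel $\N$ has $H^1(\N)=0$. The kernel of $\Hc^{\oplus n}\to\G\ox\Hc$ is a quotient of $\N\ox\Hc$, hence of a sum of copies of $\N$. So its $H^1$ vanishes, and $H^0(\Hc)^{\oplus n}\to H^0(\G\ox\Hc)$ is surjective.

For Statement 4, the ideal $\m_P\O_Y$ is generated and has pushforward $\m_P$. Statements 1 and 3 give $R^1\psi_*(\m_P\E)=0$ and $\psi_*(\m_P\E)=\m_P\psi_*\E$. Hence $(\psi_*\E)|_P=H^0(\E|_{Y_P})$. Moreover $H^1(\E|_{Y_P})=0$ by Statement 1. Taking $\E=\O_Y$ we get $\chi(\O_{Y_P})=1$, and then \eqref{RR} gives the last formula.
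\end{proof}

\begin{Lem}\label{dual}
Let $\psi\colon Y\to X$ be a modification of a curve.
\begin{enumerate}
\item $\psi_*\omega_Y\cong\omega_X$.
\item For $\E$ locally free, $\psi_*\E$ is torsion-free if and only if $R^1\psi_*(\omega_Y\ox\E^*)=0$.
\item For $\L$ invertible, $R^1\psi_*\L=0$ if and only if $\deg_Z\L\ge-1$ for every elementary subscheme $Z$.
\end{enumerate}
\end{Lem}

\begin{proof}
Grothendieck duality gives $R\psi_*\omega_Y=R\mathcal Hom(R\psi_*\O_Y,\omega_X)=\omega_X$.

Let $\A$ be ample on $X$ and $n\gg0$. Then $\psi_*\E$ is torsion-free if and only if $H^0(\psi_*\E\ox\A^{-n})=0$. By Serre duality on $Y$ and Serre vanishing on $X$, the dual of this space is
\[
H^1(\omega_Y\ox\E^*\ox\psi^*\A^n)=H^0\big(R^1\psi_*(\omega_Y\ox\E^*)\ox\A^n\big).
\]
This proves Statement 2.

If $Z$ is elementary, then $h^1(\O_Z)=0$ by Lemma~\ref{gen}, so $\chi(\L|_Z)=\deg_Z\L+1$. If $R^1\psi_*\L=0$, then $h^1(\L|_Z)=0$, and so $\deg_Z\L\ge-1$.

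Suppose instead that $R^1\psi_*\L\ne0$. By Lemma~\ref{bc}, $h^1(\L|_{Y_P})\neq0$ for some $P$. Let $Z\subseteq Y_P$ be a minimal closed subscheme with $h^1(\L|_Z)\ne0$. If $h^0(\O_Z)>1$, there are nonzero $a,b\in H^0(\O_Z)$ with $ab=0$. Then $\O_Z$ is an extension of $\O_Z/(a)$ by a quotient of $\O_Z/(b)$, and minimality forces $h^1(\L|_Z)=0$, a contradiction. So $Z$ is elementary. The quotient $(\L|_Z)^-$ has the form $\L|_{Z'}$ with $Z'\subseteq Z$. By Lemma~\ref{gen} it has $h^0=0$ and $h^1\ne0$. Thus $Z'=Z$ and $\deg_Z\L+1<0$.
\end{proof}

\section{Admissibility}\label{s3}

Let $\psi\colon Y\to X$ be a modification of $X/S$. A locally free sheaf $\E$ on $Y$ is \emph{admissible} at a geometric point $s$ if every exceptional subsheaf of $\E_s$ has $\chi\le0$ and every exceptional quotient of $\E_s$ has $\chi\ge0$. It is \emph{admissible} if this holds for all $s$. By Statement 4 below, the notion agrees with that of \cite{EP} for invertible sheaves on semistable modifications.

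\begin{Thm}\label{adm}
Let $\psi\colon Y\to X$ be a modification of a family of curves $X/S$, and $\E$ a locally free sheaf of rank $r$ and degree $d$ on $Y/S$.
\begin{enumerate}
\item Admissibility is an open condition on $S$.
\item The following are equivalent:
\begin{enumerate}
\item $\E$ is admissible;
\item $R^1\psi_*\E=0$ and $\psi_*\E$ is torsion-free on $X/S$;
\item $\psi_*\E$ is torsion-free of rank $r$ and degree $d$ on $X/S$, and commutes with base change.
\end{enumerate}
\item An admissible invertible sheaf is generated if and only if its degree is nonnegative on each contracted component of each $Y_s$.
\item Suppose $\psi$ is crepant. If $r=1$, then $\E$ is admissible if and only if $|\deg_Z\E|\le1$ for every elementary subscheme $Z$ of every $Y_s$. For any $r$, if $\E$ is admissible, then $\psi_*\E$ is locally free if and only if the evaluation map is bijective.
\end{enumerate}
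\end{Thm}

\begin{proof}
Suppose first that $S$ is a geometric point. If $\psi_*\E$ is torsion-free, then every exceptional subsheaf of $\E$ has $h^0=0$, hence $\chi\le0$. If instead $\psi_*\E$ has a nonzero subsheaf $\T$ of finite length, then the image of $\psi^*\T\to\E$ is nonzero, exceptional and generated, so it has $\chi=h^0>0$.

If $R^1\psi_*\E=0$, then every exceptional quotient has $h^1=0$, hence $\chi\ge0$. If $R^1\psi_*\E\neq0$, then $\E^-$ is an exceptional quotient with $\chi<0$, by Lemma~\ref{gen}. Thus (a) and (b) are equivalent. So are (b) and (c), because $\psi_*\E$ has rank $r$ and degree $d+\operatorname{length}(R^1\psi_*\E)$.

For general $S$, Lemma~\ref{bc} shows that the points with $R^1\psi_{s*}\E_s=0$ form an open set, the complement of the image of the support of $R^1\psi_*\E$. Over this set $\psi_*\E$ is flat and commutes with base change. Statement 2 follows from this and from the case of a point. So does Statement 1, since $\psi_{s*}\E_s$ is torsion-free exactly when it is Cohen--Macaulay, an open condition in proper flat families by \cite{EGA}, 12.2.1.

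The remaining statements can now be checked over a geometric point. In Statement 3 the condition is clearly necessary. Conversely, write $\E^-=\E|_Z$. By Lemma~\ref{gen},
\[
0=\chi(\E|_Z)=h^0(\O_Z)+\deg_Z\E.
\]
If the degrees are nonnegative, $Z$ must be empty.

Let $\psi$ be crepant. By Lemma~\ref{dual}(2), $\E$ is admissible if and only if $R^1\psi_*\E=R^1\psi_*\E^*=0$. For $r=1$, Lemma~\ref{dual}(3) turns this into the stated inequalities.

Finally, let $\E$ be admissible and $\F:=\psi_*\E$. If $\psi^*\F\cong\E$, then $\F$ has $r$ generators at each point, so it is locally free. Conversely, let $\F$ be locally free. The kernel $\K$ of the evaluation map is exceptional and $h^1(\K)=0$, by Lemma~\ref{gen}. Hence $\operatorname{Hom}(\K,\omega_Y)=0$. Near the support of $\K$ we have $\psi^*\F\cong\omega_Y^{\oplus r}$, so $\K=0$. Comparing lengths at the generic points, we see that $\E^-$ has finite length. It vanishes because $\psi_*\E^-=0$.
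\end{proof}

\begin{Thm}\label{exist}
Let $X/S$ be a family of curves and $\F$ a torsion-free sheaf of rank $r$ on $X/S$. Then, \'etale locally on $S$, there are a modification $\psi\colon Y\to X$ and an admissible locally free sheaf $\E$ on $Y$ with $\psi_*\E\cong\F$. If $X/S$ is projective, this holds Zariski locally on $S$.
\end{Thm}

\begin{proof}
We may assume that $S$ is affine and that $X$ has an ample sheaf $\A$. We fix $s\in S$ and shrink $S$ around it as needed. By the projection formula, we may also twist $\F$ by an invertible sheaf.

\emph{Claim:} After shrinking and twisting, there is an exact sequence
\[
0\to\F\to\V\to\B\to0
\]
in which $\V$ is locally free of rank $r$, and $\B$ is a commutative $\O_X$-algebra that is $S$-flat with support finite over $S$.

Choose a finite set $\Sigma$ of closed points of the fiber over $s$, meeting each of its components, at which $\F$ is free. By Serre vanishing over $\O_{S,s}$, for $m\gg0$ there is a map $\F\to(\A^m)^{\oplus r}$ that is bijective at $\Sigma$. Let $\T$ be its cokernel. Likewise, for $n\gg0$ there is a section $w$ of $\operatorname{Ann}(\T)\ox\A^n\subseteq\A^n$ with no zero on $\Sigma$. The support of $\T$ and the zero scheme of $w$ meet the fiber over $s$ in finite sets, so we may assume that they are finite over $S$.

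Replace $\F$ by $\F\ox\A^{-m-n}$, and put $\M:=\A^{-n}$ and $\N:=\M^{\oplus(r-1)}$. We have maps
\[
\F\longrightarrow\M\oplus\N\xrightarrow{\ w\oplus 1\ }\O_X\oplus\N=:\V.
\]
On each geometric fiber both are generically surjective, hence generically bijective, hence injective. So both are injective, and $\B:=\V/\F$ is $S$-flat with support finite over $S$. Make $\V$ into an algebra by declaring $\N^2=0$. Since the ideal $w\M$ kills $(\M\oplus\N)/\F$, we have
\[
\N\cdot\F\subseteq\N\cdot(w\M\oplus\N)=(w\M)\N\subseteq\F.
\]
Thus $\F$ is an ideal of $\V$, and the claim is proved.

Put $D:=\operatorname{Spec}_X\B$. We attach $\IP^1_D$ to $X$ along a section by means of the finite map $D\to X$. This is a pinching in the sense of \cite{Fe}, which we construct directly. Let $u$ and $v$ be variables of degree 1, and set
\[
\R:=\O_X[v]\oplus u\B[u,v],\qquad\psi\colon Y:=\operatorname{Proj}_X\R\to X.
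\]
The graded algebra $\R$ is $S$-flat and is generated by $\R_1=\O_Xv\oplus\B u$. So $Y$ is $S$-flat and projective over $X$. The maps $\R\to\O_X[v]$ and $\R\to\B[u,v]$ give a section $\sigma\colon X\to Y$ and a finite map $j\colon\IP^1_D\to Y$. There are exact sequences
\[
0\to j_*\O_{\IP^1_D}(i-1)\to\O_Y(i)\to\sigma_*\O_X\to0.
\]
They show that the fibers $Y_s$ have dimension 1, and that $\psi_*\O_Y(i)=\R_i$ and $R^1\psi_*\O_Y(i)=0$ for $i=0,1$. The construction commutes with base change, so $\psi$ is a modification.

Let $\E$ be the kernel of the surjection
\[
\psi^*(\O_X\oplus\V)\to\psi^*\R_1\to\O_Y(1).
\]
It is locally free of rank $r$. The pushforward of this surjection is the surjection $\O_X\oplus\V\to\O_X\oplus\B$. Hence $\psi_*\E=\F$ and $R^1\psi_*\E=0$, and $\E$ is admissible by Theorem~\ref{adm}.
\end{proof}

\section{Stability}\label{s4}

Let $\W$ be a locally free sheaf of constant positive rank on a curve. A sheaf $\F$ is \emph{$\W$-semistable} if $\chi(\F\ox\W)=0$ and $\chi(\F'\ox\W)\le0$ for all $\F'\subseteq\F$. It is \emph{$\W$-stable} if moreover equality holds only for $\F'=0$ and $\F'=\F$. For rank 1 on reduced curves these are the notions used in \cite{Es} and \cite{EP}. The following is the analogue of \cite{EP}, Thm.~4.1.

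\begin{Thm}\label{stab}
Let $\psi\colon Y\to X$ be a modification of a curve, $\W$ as above on $X$, and $\E$ locally free of rank $r$ on $Y$. Then $\E$ is $\psi^*\W$-semistable if and only if $\E$ is admissible and $\psi_*\E$ is $\W$-semistable. In that case, $\psi_*\E$ is $\W$-stable if and only if, for each $\G\subseteq\E$ with $\chi(\G\ox\psi^*\W)=0$, either $\G$ or $\E/\G$ is exceptional.
\end{Thm}

\begin{proof}
For exceptional $\G$ we have $\chi(\G\ox\psi^*\W)=\rk(\W)\chi(\G)$. So a semistable $\E$ is admissible, and we may assume $\E$ admissible throughout. Put $\F:=\psi_*\E$. For every $\G\subseteq\E$, the Leray spectral sequence gives
\begin{equation}\label{down}
\chi(\G\ox\psi^*\W)\le\chi(\psi_*\G\ox\W),
\end{equation}
with equality if $R^1\psi_*\G=0$, in particular for $\G=\E$. Conversely, given $\F'\subseteq\F$, let $\G'$ be the image of $\psi^*\F'\to\E$. It is generated, and $\psi_*\G'$ contains $\F'$ with finite colength. So
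\begin{equation}\label{up}
\chi(\F'\ox\W)\le\chi(\psi_*\G'\ox\W)=\chi(\G'\ox\psi^*\W).
\end{equation}
These two inequalities prove the first assertion.

Suppose $\F$ is stable and $\chi(\G\ox\psi^*\W)=0$. By \eqref{down}, $\psi_*\G$ is $0$ or $\F$, so $\G$ or $\E/\G$ is exceptional. Conversely, assume the stated condition, and let $\chi(\F'\ox\W)=0$. By \eqref{up}, $\G'$ or $\E/\G'$ is exceptional. So $\F'$ or $\F/\F'$ has finite length. That sheaf is zero, since its twist by $\W$ has $\chi=0$.
\end{proof}

\section{Positive sheaves}\label{s5}

A locally free sheaf $\E$ on a modification is \emph{positive} if it is admissible and generated, and $\det\E$ is $\psi$-ample. The last condition means that $\E$ has positive degree on each contracted component of each $Y_s$. By Theorem~\ref{adm}, an invertible sheaf is positive as soon as it is admissible and $\psi$-ample. On semistable modifications of nodal curves the positive sheaves are the bundles of \cite{NS}. In rank 1 they are those for which each contracted chain is a single curve of degree 1, as in \cite{Ca}.

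The first proposition is essentially \cite{EK}, Lemma~3.1, together with the flatness observed in \cite{EP}, Lemma~5.3. We recall the argument.

\begin{Prop}\label{IL}
Let $X/S$ be a family of curves, and $\I$ a torsion-free, rank-$1$ sheaf on $X/S$ that is locally generated by two sections. Then $\psi\colon\IP_X(\I)\to X$ is a modification, $\O(1)$ is positive, and $\I\to\psi_*\O(1)$ is an isomorphism.
\end{Prop}

\begin{proof}
Put $Y:=\IP_X(\I)$. Locally on $X$, let $\N$ be the kernel of a surjection $\O_X^{\oplus2}\to\I$, and let $\pi\colon\IP^1_X\to X$ be the projection. Then $\O_Y$ is the cokernel of a map $\alpha\colon\pi^*\N(-1)\to\O_{\IP^1_X}$. Since $\I$ is flat, $\N_s\subseteq\O_{X_s}^{\oplus2}$. So the associated points of $\pi^*\N_s$ are generic points of $\IP^1_{X_s}$. There $\alpha_s$ is bijective, because $\N_s$ is generically a direct summand of rank 1. Hence each $\alpha_s$ is injective. So $\alpha$ is injective and $Y$ is $S$-flat.

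Now $R\pi_*\pi^*\N(-1)=0$ and $R\pi_*\pi^*\N=\N$. Thus $R\psi_*\O_Y=\O_X$ and $R\psi_*\O_Y(1)=\I$, and the same holds on each fiber. As $\dim Y_s=1$, the map $\psi$ is a modification. The sheaf $\O(1)$ is $\psi$-ample, and it is admissible by Theorem~\ref{adm}.
\end{proof}

\begin{Prop}\label{LI}
Let $\L$ be a positive invertible sheaf on a modification $\psi\colon Y\to X$ of $X/S$, and $\I:=\psi_*\L$. The evaluation map defines a closed embedding $Y\to\IP_X(\I)$. It is an isomorphism if $\I$ is locally generated by two sections.
\end{Prop}

\begin{proof}
By Lemma~\ref{gen}(3), the map $\operatorname{Sym}\I\to\bigoplus_{n\ge0}\psi_*\L^n$ is surjective. Since $\L$ is $\psi$-ample, we get the closed embedding.

Suppose $\I$ is locally generated by two sections. As $Y$ is $S$-flat, we may assume $S$ is a geometric point. The ideal $\K$ of $Y$ in $\IP_X(\I)$ is exceptional. By Proposition~\ref{IL},
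\[
\chi(\K)=\chi(\O_X)-\chi(\O_Y)=0\quad\text{and}\quad\chi(\K(1))=\chi(\I)-\chi(\L)=0.
\]
So $\deg_\K\O(1)=0$ by \eqref{RR}. Hence $\K$ has finite length, and therefore $\K=0$.
\end{proof}

On a Gorenstein curve the hypothesis on the generators is automatic. The bound below is analogous to the one for reflexive modules on rational double points of surfaces; compare \cite{AV}.

\begin{Thm}\label{gor}
Let $\psi\colon Y\to X$ be a modification of a Gorenstein curve, and suppose $Y$ carries a positive sheaf $\E$ of rank $r$. Then $\psi$ is crepant; in particular $Y$ is Gorenstein. Moreover $\mu_P(\psi_*\E)\le2r$ for every closed point $P\in X$.
\end{Thm}

\begin{proof}
By Lemma~\ref{dual}(1), the evaluation map of $\omega_Y$ is a map $\psi^*\omega_X\to\omega_Y$. Its kernel $\K$ is exceptional, and $\chi(\K)=0$ by Lemma~\ref{gen}(2). Now $\K\ox\psi^*\omega_X^{-1}\ox\E$ is an exceptional subsheaf of $\E$. By \eqref{RR} its Euler characteristic is $\deg_\K\E$, so admissibility gives $\deg_\K\E\le0$. Since $\det\E$ is $\psi$-ample, $\K$ has finite length, and hence $\K=0$.

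At a generic point of $Y$, the stalk of $\omega_Y$ is the dualizing module of the Artinian local ring, so it has the same length as the ring. Therefore the cokernel $\omega_Y^-$ has finite length. It vanishes because $\psi_*\omega_Y^-=0$. Thus $\psi$ is crepant.

Lemma~\ref{dual}(2) now gives $R^1\psi_*\E^*=0$. Hence
\[
0\le\chi(\E^*|_{Y_P})=r-\deg_{Y_P}\E=2r-\mu_P(\psi_*\E),
\]
by Lemma~\ref{gen}(4).
\end{proof}

\begin{Ex}
In characteristic other than 2, let $X$ be given locally by $y^2=x^n$, and let $\I=(y,x^j)$ with $1\le j\le n/2$. In the chart $y=ux^j$, the curve $\IP_X(\I)$ has equation
\[
x^j(u^2-x^{n-2j})=0.
\]
For $n=2$ we get Caporaso's bridge, and for $n=3$ the tangent line of \cite{BFMV}. For the tacnode, $n=4$, we get an ordinary triple point if $j=1$ and a double line if $j=2$. By Proposition~\ref{LI}, no other modification carries a positive sheaf with pushforward $\I$.
\end{Ex}

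\begin{Prop}\label{double}
Let $X$ be a curve with $e_P\le2$ for all $P$. Every torsion-free sheaf $\F$ of rank $r$ on $X$ is the pushforward of a positive sheaf on a modification.
\end{Prop}

\begin{proof}
\emph{Claim:} Let $\I_1\supseteq\dots\supseteq\I_n$ be torsion-free, rank-1 sheaves on an arbitrary curve $X$. Let $y\in H^0(\I_n)$ be such that each $\I_j/(y)$ is locally cyclic. Then there are a modification $\psi\colon Y\to X$ and generated invertible sheaves $\L_j$ with $\psi_*\L_j\cong\I_j$, whose tensor product is $\psi$-ample.

By Proposition~\ref{IL}, the map $\phi\colon X_1:=\IP_X(\I_1)\to X$ is a modification, and $\M:=\O(1)$ has pushforward $\I_1$. This settles the case $n=1$. The zero scheme of $y\in H^0(\M)$ is $\IP_X(\I_1/(y))$. It maps isomorphically onto a closed subscheme of $X$, and $\phi_*$ identifies $\M/(y)$ with $\I_1/(y)$. Let $\M_j\subseteq\M$ be the preimage of $\I_j/(y)$. Then $\M_j$ has finite colength in $\M$ and $\M_j/(y)$ is locally cyclic. Also $\phi_*\M_j=\I_j$, and $\phi^*\I_j\to\M_j$ is surjective.

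Induction applied to $\M_2\supseteq\dots\supseteq\M_n$ gives $\phi'\colon Y\to X_1$ and $\L_2,\dots,\L_n$. Put $\psi:=\phi\phi'$ and $\L_1:=\phi'^*\M$. All the $\L_j$ are generated over $X$ and have the required pushforwards. A component contracted by $\psi$ is either contracted by $\phi'$ or has positive degree for $\L_1$. The claim follows.

Next we recall the structure of modules at a double point, due to Bass \cite{Ba}, \S7. Let $A_0:=\O_{X,P}$. A finite birational extension of $A_0$ has multiplicity 2 over $A_0$, so it is either regular or local of multiplicity 2. As long as $A_i$ is singular, with maximal ideal $\m_i$, put $A_{i+1}:=(\m_i:\m_i)\supsetneq A_i$. If $\F_P$ is a module over a singular $A_i$ and has no free summand, then every map $\F_P\to A_i$ lands in $\m_i$. So its $A_i$-dual is an $A_{i+1}$-module. As $A_i$ is Gorenstein, $\F_P$ is reflexive, and it is an $A_{i+1}$-module too. This cannot go on forever, since $\operatorname{End}(\F_P)$ is finite over $A_0$. Over a regular $A_i$ the module is free. By induction on the rank, $\F_P$ is thus a direct sum of rings of the chain $A_0\subset A_1\subset\cdots$.

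Order these summands decreasingly at each of the finitely many points where $\F$ is not free. We obtain sheaves of algebras $\I_1\supseteq\dots\supseteq\I_r\supseteq\O_X$ such that $\F$ is locally isomorphic to $\bigoplus\I_j$. By \eqref{mult} each stalk of $\I_j$ has at most two generators, and $1$ is a minimal generator. So the claim applies with $y=1$, and $\bigoplus\L_j$ is positive by Lemma~\ref{gen} and Theorem~\ref{adm}. Finally, use the local isomorphisms to glue $\bigoplus\L_j$, over small neighborhoods of the points where $\psi$ is not an isomorphism, to $\psi^*\F$ away from those points. The result is positive and has pushforward $\F$.
\end{proof}

\section{Obstructions}\label{s6}

A \emph{positive pair} $(Y,\E)$ is a modification together with a positive sheaf on it. An isomorphism of pairs is an $X$-isomorphism of the modifications together with a compatible isomorphism of the sheaves.

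\begin{Prop}\label{nonunique}
Let $X$ be a singular curve. Suppose that $r\ge2$, or that $r=1$ and $X$ is not Gorenstein. Then there are two positive pairs of rank $r$ and an isomorphism between their pushforwards that does not come from an isomorphism of pairs.
\end{Prop}

\begin{proof}
Let $P$ be a singular point, with local ring $(A,\m)$. As $\m$ is not invertible, $B:=(A:\m)$ equals the ring $(\m:\m)$. The dimension $t\ge1$ of $B/A\cong\operatorname{Ext}^1_A(K,A)$ is 1 exactly when $A$ is Gorenstein. A finite $K$-algebra other than $K$ has a subalgebra of codimension 1, namely $K$ plus an ideal of codimension 2. So, for $n\in\{1,2\}$ with $n\le t$, the algebra $B/\m$ has a subalgebra $V$ of dimension $n+1$.

The preimage $A'\subseteq B$ of $V$ defines a finite map $\nu\colon X'\to X$, an isomorphism away from $P$. Put $\I:=\nu_*\O_{X'}$, so that $\I|_P=V$. The curve $X'$ embeds in $\IP_X(\I)$, where it meets the fiber $\IP(V)=\IP^n$ in $\operatorname{Spec}V$. Let $C:=\IP(V)$ if $n=1$, and let $C$ be any conic containing $\operatorname{Spec}V$ if $n=2$. Consider the scheme-theoretic union $\psi\colon Y_C:=X'\cup C\to X$.

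The ideal of $C$ in $Y_C$ maps isomorphically to $\m_P\O_{X'}=\m_P$. So $C$ is the fiber of $\psi$ over $P$. Since $\O(1)$ is trivial on $X'$ and $h^1(\O_C(i))=0$ for $i=0,1$, we get $R^1\psi_*\O(i)=0$ and exact sequences
\[
0\to\m_P\to\psi_*\O(i)\to H^0(\O_C(i))\to0\qquad(i=0,1).
\]
The last terms are $K$ and $V$. Hence the injections $\O_X\to\psi_*\O$ and $\I\to\psi_*\O(1)$ are bijective. So $(Y_C,\O(1))$ is a positive pair with pushforward $\I$.

If $A$ is not Gorenstein, take $n=2$ and two distinct conics $C$ and $C'$ through the length-3 scheme $\operatorname{Spec}V$. An isomorphism of pairs inducing the identity of $\I$ would commute with the embeddings in $\IP_X(\I)$. It would force $C=C'$.

If $r\ge2$, take $n=1$ and $\E:=\O(1)^{\oplus r}$ on $Y_C$. Choose a unit $a\in A'$ whose class in $V$ is not a scalar. Then $\gamma:=\operatorname{diag}(a,1,\dots,1)$ is an automorphism of $\psi_*\E$ on a neighborhood $U$ of $P$. Glue the restrictions of $\E$ over $U$ and over $X-P$ by means of $\gamma$. We get a positive sheaf $\E'$ and an isomorphism $\psi_*\E\to\psi_*\E'$ that is $\gamma$ over $U$. Suppose it came from an isomorphism of pairs. By Lemma~\ref{gen}(4), the action of $\gamma$ on $V\ox K^r=H^0(\O_C(1)^{\oplus r})$ would come from an automorphism of $(\IP^1,\O(1)^{\oplus r})$. It would thus be the tensor product of an automorphism of $V$ and one of $K^r$. This is false, because its diagonal blocks $a$ and $1$ are not proportional.
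\end{proof}

In the next proposition, $Y$ need not be flat over the base, and no condition is put on its cohomology. The family used is a variant of the presentation scheme of \cite{AK2}.

\begin{Prop}\label{big}
Let $X$ be a reduced curve with a point $P$ of multiplicity $e\ge2$. For each $r$ there are a smooth variety $T$, a point $t_0\in T$ and a torsion-free sheaf $\F$ of rank $r$ on $X_T/T$ with the following property. Let $T'\to T$ be flat, $t'\in T'$ a point over $t_0$, and $\psi\colon Y\to X_{T'}$ proper and surjective. If $\psi^*\F_{T'}$ has a locally free quotient of rank $r$, then
\[
\dim\psi^{-1}(P,t')\ge r^2(e-1).
\]
\end{Prop}

\begin{proof}
Let $\nu\colon\widetilde X\to X$ be the normalization, and $\F_0:=\nu_*\O_{\widetilde X}^{\oplus r}$. Choose $q\in\nu^{-1}(P)$, and let $C$ be the component of $\widetilde X$ through $q$. Let $\Delta\subset\widetilde X\times C$ be the diagonal, and put
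\[
\Hc:=(\nu\times1)_*\O(\Delta)^{\oplus r}\supseteq(\F_0)_C.
\]
The sheaf $\Hc$ is $C$-flat, and $\Hc|_{P\times C}$ is locally free of rank $re$. Let $T\to C$ be its Grassmann bundle of rank-$r$ quotients. Let $\F$ be the kernel of the map from $\Hc_T$ to the universal quotient, placed on $P\times T$. It is torsion-free of rank $r$ on $X_T/T$. The natural map $\beta\colon\F_0|_P\to\Hc|_{(P,q)}$ has kernel and cokernel of dimension $r$. Its cokernel is a point $t_0\in T$ over $q$, and $\F_{t_0}=\F_0$.

Let $G\to X_T$ be the Grassmannian of locally free quotients of rank $r$ of $\F$. Let $G^\circ$ be its part over $X^{\rm sm}\times T$, where $X^{\rm sm}$ is the smooth locus. Since $\F$ is locally free there, $G^\circ=X^{\rm sm}\times T$. The fiber $G_0$ over $(P,t_0)$ parameterizes the $r$-dimensional quotients of $\F_0|_P$, so it is irreducible of dimension $r^2(e-1)$.

\emph{Claim:} $G_0$ lies in the closure of $G^\circ$.

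Let $\lambda\in G_0$ be general, so that its kernel $\Lambda$ is complementary to $\ker\beta$. On a neighborhood $C'$ of $q$, the map $\Lambda\ox\O_{C'}\to\Hc|_{P\times C'}$ is the inclusion of a subbundle. It defines a section $C'\to T$, which takes $q$ to $t_0$. Let $\F'\subset\F_0$ be the preimage of $\Lambda$. Then $\F'_{C'}\to\F_{C'}$ is injective on each fiber, so its cokernel $\Q$ is $C'$-flat. The fiber of $\Q$ at $q$ is $\F_0/\F'$, so all its fibers have length $r$.

Let $\Gamma\subset X\times C'$ be the graph of $\nu$. Over the dense open set $C'\cap\nu^{-1}(X^{\rm sm})$ we have $\F_{C'}=\F'_{C'}(\Gamma)$. So the ideal of $\Gamma$ kills $\Q$ there, and hence everywhere, by flatness. Thus $\Q$ is a locally free quotient of rank $r$ of $\F_{C'}|_\Gamma$. It defines a map $C'\to G$ that takes the general point into $G^\circ$ and $q$ to $\lambda$. The claim follows.

Generizations lift along flat maps, so the claim persists after base change to $T'$. The given quotient of $\psi^*\F_{T'}$ defines an $X_{T'}$-map $Y\to G_{T'}$. Its image is closed, and it contains $G^\circ_{T'}$ because $\psi$ is surjective. So it contains the whole fiber over $(P,t')$.
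\end{proof}

\section{Isomorphisms of functors}\label{s7}

Fix a family of curves $X/S$, and let $e$ be the supremum of the multiplicities of the points of its geometric fibers. For an $S$-scheme $T$, let $\P_r(T)$ be the groupoid of positive pairs of rank $r$ over $X_T/T$. Let $\J_r(T)$ be the groupoid of torsion-free sheaves of rank $r$ on $X_T/T$. By Theorem~\ref{adm}, pushforward commutes with base change and defines a degree-preserving map
\[
\Phi_r\colon\P_r\longrightarrow\J_r.
\]

\begin{Thm}\label{main}
Let $X/S$ be a family of curves and $r\ge1$.
\begin{enumerate}
\item $\Phi_r$ is fully faithful if and only if $X/S$ is smooth, or $r=1$ and the fibers are Gorenstein. In the latter case $\Phi_1$ is an open immersion. Its image consists of the sheaves locally generated by two sections, and its inverse there is $\I\mapsto(\IP(\I),\O(1))$.
\item If the fibers are Gorenstein, then $\Phi_r$ is surjective on geometric points if and only if $e\le2$.
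\item $\Phi_r$ is an isomorphism if and only if $r^2(e-1)\le1$.
\item If the fibers are reduced and $r^2(e-1)>1$, then some object of $\J_r$ stays outside the image of $\Phi_r$ after every faithfully flat base change.
\end{enumerate}
\end{Thm}

\begin{proof}
If $X/S$ is smooth, every object of $\J_r$ is locally free. By Lemma~\ref{gen}(4), a positive sheaf then has degree 0 on every fiber of $\psi$. So $\psi$ is finite, hence an isomorphism. Thus $\Phi_r$ is an isomorphism.

Suppose $r=1$ and the fibers are Gorenstein. By Theorem~\ref{gor}, the sheaves in the image of $\Phi_1$ are locally generated by two sections. This condition is open on the base, by semicontinuity and the properness of $X/S$. The isomorphisms of Propositions~\ref{IL} and \ref{LI} are natural and commute with base change. They show that $\I\mapsto(\IP(\I),\O(1))$ is inverse to $\Phi_1$ on this open locus. In all other cases Proposition~\ref{nonunique} applies to some geometric fiber. This proves Statement 1.

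If $e\le2$, then $\Phi_r$ is surjective on geometric points by Proposition~\ref{double}. If $e\ge3$, then \eqref{mult} gives a sheaf $\I$ of rank 1 on a fiber with $\mu_P(\I^{\oplus r})\ge3r$ at some $P$. For Gorenstein fibers, $\I^{\oplus r}$ is not in the image, by Theorem~\ref{gor}. This proves Statement 2.

The inequality in Statement 3 means that $e=1$, or that $r=1$ and $e=2$. We have dealt with the first case. In the second the fibers are Gorenstein, and the open immersion $\Phi_1$ is onto by \eqref{mult}. The converse follows from Statements 1 and 2. Finally, Statement 4 follows from Proposition~\ref{big}, since positive sheaves are generated and the fibers of a modification have dimension at most 1.
\end{proof}

The constructions are functorial in $X/S$ and commute with twisting by invertible sheaves from the base. So for $r=1$ and $e\le2$ we also obtain an isomorphism between the functors of equivalence classes of pairs, with the curve allowed to vary. Over a nodal curve, $\IP(\I)$ inserts one rational curve at each node where $\I$ is not invertible; see \cite{EP}, Prop.~5.2. For stable curves our isomorphism is therefore that of \cite{EP}, Thm.~6.1.

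We finish with the canonical polarization. Let $X$ be a Gorenstein curve with $\chi(\O_X)=1-g$, where $g\ge2$, and put
\[
\W_d:=\O_X^{\oplus(2g-3)}\oplus\omega_X^{\,g-1-d}.
\]
For a closed subscheme $Z$ of a modification $Y$ of $X$, put
\[
w_Z:=\deg_Z\psi^*\omega_X\quad\text{and}\quad k_Z:=w_Z+2\chi(\O_Z).
\]
For a subcurve $Z$ of a semistable modification of a nodal curve, $k_Z$ is the number of points where $Z$ meets the rest of $Y$. Call an invertible sheaf $\L$ of degree $d$ on $Y$ \emph{balanced} if it has positive degree on each contracted component and satisfies the Basic Inequality
\begin{equation}\label{BI}
\deg_Z\L\ge\frac{d\,w_Z}{2g-2}-\frac{k_Z}{2}
\end{equation}
for every closed subscheme $Z\subseteq Y$. Call it \emph{stably balanced} if moreover equality holds only when $\O_Z$ or the ideal of $Z$ is exceptional.

For a family $X/S$ of such curves, let $\P^b_d$ and $\P^{sb}_d$ parameterize the modifications with a fiberwise balanced, respectively stably balanced, invertible sheaf of degree $d$. Let $\J^{ss}_d$ and $\J^s_d$ parameterize the torsion-free, rank-1 sheaves of degree $d$ that are fiberwise $\W_d$-semistable, respectively $\W_d$-stable.

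\begin{Thm}\label{balanced}
Let $X/S$ be a family of Gorenstein curves of arithmetic genus $g\ge2$. Pushforward gives open immersions
\[
\P^b_d\longrightarrow\J^{ss}_d\quad\text{and}\quad\P^{sb}_d\longrightarrow\J^s_d.
\]
They are isomorphisms if $e\le2$. If the fibers are integral and $e\ge3$, neither is surjective.
\end{Thm}

\begin{proof}
By \eqref{RR},
\[
\chi(\L|_Z\ox\psi^*\W_d)=(2g-2)\big(\deg_Z\L+\chi(\O_Z)\big)+(g-1-d)w_Z.
\]
This is $2g-2$ times the left side of \eqref{BI} minus its right side, and it vanishes for $Z=Y$. The quotients of $\L$ are the sheaves $\L|_Z$. So \eqref{BI} holds for all $Z$ if and only if $\L$ is $\psi^*\W_d$-semistable. By Theorems~\ref{adm} and \ref{stab}, $\L$ is therefore balanced if and only if it is positive and $\psi_*\L$ is $\W_d$-semistable. Likewise it is stably balanced if and only if it is positive and $\psi_*\L$ is $\W_d$-stable. So both maps are base changes of $\Phi_1$, and Theorem~\ref{main} gives the first two assertions.

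On an integral curve every torsion-free, rank-1 sheaf of degree $d$ is $\W_d$-stable. If $e\ge3$, then by \eqref{mult} some fiber carries a sheaf of rank 1 that needs at least three generators at a point. Its twists of degree $d$ are not in the image.
\end{proof}

\end{document}
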